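\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\udim}{\underline{\dim}\,}
\newcommand{\N}{\mathcal N}
\newcommand{\NZ}{\mathit{NZ}}
\newcommand{\Cn}{\mathbb C}

\begin{document}
\title{Unitarizable representations of tame and wild posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Posets, stability, representation type, $*$-algebras, $*$-wildness}

\begin{abstract}
We prove that all Schurian representations of a finite poset are unitarizable
if and only if the poset is not wild. This answers a question of Weist and
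Yusenko and removes from their ADE classification the hypothesis that the
quiver of the poset is unbound. We also prove that a poset is wild if and only
if one of the $*$-algebras associated with it is $*$-wild. For star-shaped
graphs this confirms a conjecture of Kruglyak, Nazarova and Roiter.
\end{abstract}
\maketitle

\section*{Introduction}
A representation $V$ of a finite poset $\N$ is a vector space $V_0$ with
subspaces $V_q$, $q\in\N$, such that $V_p\subseteq V_q$ for $p\prec q$. By the
theorems of Kleiner and Nazarova, two short lists of subposets decide whether
$\N$ is of finite, tame or wild type, see \cite{sim}. The counterpart of this
theory in Hilbert spaces deals with the $*$-algebras
\[
\mathcal A_{\N,\chi}=\Cn\Big\langle p_q,\ q\in\N\ \Big|\ p_q=p_q^*=p_q^2,\quad
p_qp_{q'}=p_q\ \ (q\prec q'),\quad \sum_q\chi_qp_q=\chi_0\Big\rangle,
\]
where the \emph{weight} $\chi$ consists of real numbers $\chi_q>0$ and
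$\chi_0\geq0$. One calls $V$ \emph{unitarizable} if, for some weight and some
Hermitian form on $V_0$, the orthogonal projections onto the $V_q$ satisfy
these relations. An indecomposable unitarizable representation is
\emph{Schurian}, i.e.\ $\End(V)=\Cn$. The basic question is when the converse
holds.

For posets of finite type it holds by Grushevoi and Yusenko \cite{gy}; see
Futorny and Iusenko \cite{fi} for explicit weights. Weist and Yusenko
\cite[Section 3.3]{wy}, building on Hille and de la Pe\~na \cite{hp}, treated
the posets whose Hasse quiver is unbound. They showed that the converse holds
exactly for subquivers of extended Dynkin quivers. They left open the case of
tame posets with commutativity relations, where they could unitarize certain
open families of representations. They also conjectured that every wild poset
has a weight for which $\mathcal A_{\N,\chi}$ is $*$-wild. For star-shaped
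graphs this is a conjecture of Kruglyak, Nazarova and Roiter, which was known
for two of the five minimal wild graphs, see the last remark of \cite{wy}.

We settle both problems. Theorem \ref{main} says that \emph{every Schurian
representation of $\N$ is unitarizable if and only if $\N$ is not wild}.
Theorem \ref{starwild} says that \emph{$\N$ is wild if and only if
$\mathcal A_{\N,\chi}$ is $*$-wild for some weight $\chi$}.

In Section \ref{structure} we delete points of a tame poset as long as a given
representation remains Schurian. We show that afterwards either the poset is a
union of two semichains, or the representation has projective dimension at most
one. The tool is a form of the separation property of tubular families
\cite{rin}. The two cases are distinguished by the poset which Nazarova and
Zavadskij \cite{nz} found to be responsible for infinite growth. They mirror
the classification results of Bondarenko \cite{bon} and Zavadskij \cite{zav},
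which we do not use.

In Section \ref{unit} we unitarize the representations of both kinds. A
homological argument suffices except for one class of representations of two
semichains. For this class we construct the projections from two reflections
acting on a set of eigenvalues. Such reflections were used by Ostrovskyi and
Rabanovich \cite{or} for semichains with one incomparable pair each. The
additional ingredient here is a count which shows that the eigenvalues can
always be spaced as required.

In Section \ref{wild} we deform an irreducible $*$-representation with
parameters in an arbitrary $C^*$-algebra. The obstruction is removed by a
convergent version of the formal noncommutative Darboux theorem of Kontsevich
\cite{kon} and Ginzburg \cite{gin}, proved by Moser's method \cite{mos}.

\section{Preliminaries}

\subsection{Representations of posets and prinjective modules}
Posets are finite, subposets are full, and representations of posets are
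finite-dimensional over $\Cn$. We put $q^\uparrow=\{p\mid p\succeq q\}$ and
$q^\downarrow=\{p\mid p\preceq q\}$. For a vector $c=(c_0;(c_q)_{q\in\N})$ and
$S\subseteq\N$ we put $c(S)=\sum_{q\in S}c_q$. The unit vectors are denoted by
$\mathbf e_q$. A \emph{semichain} is an ordinal sum of antichains with at most
two elements. Equivalently, it is a poset containing neither $(1,1,1)$ nor
$(1,2)$, where $(n_1,\dots,n_s)$ is the cardinal sum of chains of the given
sizes.

A subspace $U\subseteq V_0$ is regarded as the subrepresentation with
$U_q=U\cap V_q$, and $V/U$ carries the images of the $V_q$. For an up-set $F$
let $\Cn_F$ be the representation on $\Cn$ whose subspace at $q$ is non-zero
exactly for $q\in F$. Passing to annihilators gives a duality with the
representations of $\N^{\mathrm{op}}$.

Representations are modules over the incidence algebra of $\N\cup\{0\}$, where
$0$ is a new greatest element, and $\Ext$ refers to this algebra. A module $M$
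is \emph{prinjective} \cite{ps} if its restriction to $\N$ is projective. Its
\emph{coordinate vector} $c=c(M)$ is defined by $c_0=\dim M_0$ and
$c(q^\downarrow)=\dim M_q$. There is a projective resolution
$0\to\Cn_\emptyset^{c(\N)}\to\Cn_\emptyset^{c_0}\oplus\bigoplus_q
\Cn_{q^\uparrow}^{c_q}\to M\to0$. Hence every module $X$ satisfies
$\Ext^2(M,X)=0$ and
\begin{equation}\label{euler}
\dim\Hom(M,X)-\dim\Ext^1(M,X)=\theta_c(X):=\sum_qc_q\dim X_q-(c(\N)-c_0)\dim X_0.
\end{equation}
In particular, $\theta_c(M)$ is the value of the \emph{Tits form}
$f(c)=c_0^2+\sum_{p\preceq q}c_pc_q-c_0\,c(\N)$. Replacing each $M_q$ by its
image in $M_0$ gives a representation $\overline M$. The functor
$M\mapsto\overline M$ is full, and every indecomposable representation comes
from an indecomposable prinjective module.

A \emph{path} is a sequence of non-zero non-isomorphisms between
indecomposables, and a \emph{cycle} is a closed path of positive length. In the
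category of prinjective modules let $\mathcal P$ be the set of isomorphism
classes of indecomposables which have only finitely many predecessors
(themselves included), none of which lies on a cycle. This is the well-known
preprojective component, see \cite[Chapter 11]{sim}. We recall the argument for
the properties that we need.

\begin{lem}\label{preproj}
The members of $\mathcal P$ have pairwise distinct coordinate vectors $c$, all
with $f(c)=1$. If $M\notin\mathcal P$ is indecomposable prinjective and
$M_0\neq0$, then $\mathcal P$ is infinite and $\Ext^1(L,M)=0$ for all
$L\in\mathcal P$.
\end{lem}
\begin{proof}
If $\Ext^1(L,M)\neq0$, the middle term of a non-split extension gives a path
from $M$ to $L$. This proves the last assertion. It also shows that the members
of $\mathcal P$, which are Schurian, have no self-extensions. Thus $f(c)=1$,
and their orbits are dense in the affine space
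$\bigoplus_q\Hom(\Cn^{c_q},\Cn^{c_0})$ of prinjective modules with coordinate
vector $c$.

The category of prinjective modules has source maps, sink maps and
Auslander--Reiten sequences \cite{ps}. Let $L\to L'$ be irreducible with
$L\in\mathcal P$ and $L'$ indecomposable. We show $L'\in\mathcal P$ by
induction on the number of predecessors of $L$. It suffices that all immediate
predecessors of $L'$ lie in $\mathcal P$. If $L'$ is projective, its sink map
starts at the indecomposable prinjective cover of its radical, so $L$ is the
only one. Otherwise they are the immediate successors of $\tau L'$, which
precedes $L$, and the induction hypothesis applies. Now
$\Cn_\emptyset\in\mathcal P$. Factoring a non-zero map $\Cn_\emptyset\to M$
repeatedly through source maps gives an infinite path in $\mathcal P$.
\end{proof}

\subsection{Critical posets}\label{critical}
Let $N$ be the poset $a_1\prec b_1\succ a_2\prec b_2$, with its points in this
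order. The \emph{critical} posets $C$, and the vectors
$\delta=\delta_C=(\delta_0;(\delta_p)_{p\in C})$ generating the radicals of
their Tits forms, are
\[
\begin{array}{ll@{\qquad}ll}
(1,1,1,1)&(2;1;1;1;1),&(1,2,5)&(6;3;2,2;1,1,1,1,1),\\
(2,2,2)&(3;1,1;1,1;1,1),&(N,4)&(5;2,1,1,2;1,1,1,1).\\
(1,3,3)&(4;2;1,1,1;1,1,1),
\end{array}
\]
Inspection shows that $\delta(C)=2\delta_0$ and
\begin{equation}\label{light}
\delta(G)<\delta_0\quad\text{for every semichain }G\subseteq C,\quad
\text{unless }C=(1,1,1,1).
\end{equation}
The \emph{hypercritical} posets are $(1,1,1,1,1)$, $(1,1,1,2)$, $(2,2,3)$,
$(1,3,4)$, $(1,2,6)$ and $(N,5)$. We call a poset \emph{tame} if it is not
wild, so finite type is included.

\begin{thm}[{\cite[Theorems 10.1 and 15.3]{sim}}]\label{types}
A poset is of finite type if and only if it has no critical subposet, and if
and only if $f(c)>0$ for all non-zero integral $c\geq0$. It is tame if and only
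if it has no hypercritical subposet, and if and only if $f(c)\geq0$ for all
$c\geq0$.
\end{thm}

We note two consequences for a tame poset. First, the points incomparable with
both of two given incomparable points form a semichain. Second, suppose that
$f(c)=0$ and that all coordinates of $c$ are positive. Then $c$ is a local
minimum of $f$. So $f$ is positive semidefinite and its gradient vanishes at
$c$:
\begin{equation}\label{radical}
c(\N)=2c_0,\qquad c(q^\uparrow)+c(q^\downarrow)=c_0\quad(q\in\N).
\end{equation}

For a critical poset $C$, the incidence algebra of $C\cup\{0\}$ is tame
concealed, and hereditary unless $C=(N,4)$. Its defect is
$\theta_C:=\theta_{\delta_C}$. Hence the following holds.

\begin{thm}[{\cite[3.6 and 4.3]{rin}}]\label{tubes}
An indecomposable representation of $C$ is preprojective, regular or
preinjective according as $\theta_C$ is negative, zero or positive on it.
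\begin{enumerate}
\item There are no non-zero maps from a later class in this list to an earlier
one. Moreover, $\Ext^1(P,R)=0$ for $P$ preprojective and $R$ regular.
\item The regular representations form an abelian category. It is a direct sum
of tubes, and its indecomposable objects are uniserial.
\item There are infinitely many simple regular $E$ with $\dim E_0=\delta_0$ and
$\dim E_p=\delta(p^\downarrow)$.
\item If $C=(1,1,1,1)$ and $\pi\neq\rho$ are two-element subsets, then
$\Cn_\pi$ and $\Cn_\rho$ lie in the same tube exactly when
$\pi\cap\rho=\emptyset$.
\end{enumerate}
\end{thm}

Tops and socles of regular representations are taken in the category in (2).

\subsection{Stability and obstructions}
For a weight $\chi$ put $\Theta_\chi(X)=\sum_q\chi_q\dim X_q-\chi_0\dim X_0$. A
representation $V\ne0$ is \emph{$\chi$-stable} if $\Theta_\chi(V)=0$ and
$\Theta_\chi(U)<0$ for all $0\neq U\subsetneq V_0$. The next theorem goes back
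to King \cite{kin}; for posets see \cite[Section 2.1]{wy} and \cite{fsy}.

\begin{thm}\label{king}
Forgetting the Hermitian form gives a bijection from the unitary equivalence
classes of finite-dimensional irreducible $*$-representations of
$\mathcal A_{\N,\chi}$ to the isomorphism classes of $\chi$-stable
representations of $\N$.
\end{thm}

An \emph{obstruction} for $V$ is an external direct sum
$Y=U_1\oplus\dots\oplus U_m$ of subrepresentations $0\neq U_i\subsetneq V_0$
such that, for some integer $k\geq1$,
\[
\dim Y_0=k\dim V_0,\qquad \dim Y_q\geq k\dim V_q\quad(q\in\N).
\]

\begin{lem}\label{farkas}
Let $V$ be Schurian.
\begin{enumerate}
\item $V$ is unitarizable if and only if it has no obstruction. In particular,
$V$ is unitarizable if its restriction to some subposet is Schurian and
unitarizable.
\item Suppose that $V$ is prinjective, that all coordinates of $c=c(V)$ are
positive and that $f(c)\geq0$. If $Y$ is an obstruction, then $f(c)=0$,
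$\udim Y=k\,\udim V$, $\Hom(V,Y)=0$ and $\theta_c(U_i)=0$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) There are only finitely many vectors
$\xi_U=(\dim U_q-\frac{\dim U}{\dim V_0}\dim V_q)_{q\in\N}$ with
$0\ne U\subsetneq V_0$, and they are rational. By Farkas' lemma exactly one of
the following holds: some $(\chi_q)\geq0$ has negative scalar product with all
$\xi_U$, or some non-empty sum of vectors $\xi_U$, with repetitions allowed, is
$\geq0$. In the first case all $\chi_q$ can be taken positive, and this means
stability. In the second case a multiple of the sum gives an obstruction, and
conversely.

(2) Since $V$ is Schurian, $\Hom(V,U_i)=0$. Hence $\theta_c(U_i)\leq0$ by
\eqref{euler}. Therefore equality holds throughout in
$0\geq\theta_c(Y)\geq k\theta_c(V)=kf(c)\geq0$.
\end{proof}

We call $V$ \emph{minimal} if it is Schurian, $\dim V_0\geq2$, and no
restriction to a proper subposet is Schurian. Then no $V_q$ is a sum or an
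intersection of other subspaces $V_p$, and $0\neq V_q\neq V_0$. By Lemma
\ref{farkas}(1) it suffices to unitarize minimal representations.

\section{Minimal representations of tame posets}\label{structure}
In this section $\N$ is tame. Let $\NZ$ be the poset with six points
$a,a',b,b',p,p'$ whose only relations say that $a$ and $a'$ both lie below $b$
and $b'$.

\subsection{Restriction to a critical subposet}
Let $C\subseteq\N$ be critical. For $x\notin C$ let $D_x$ be the set of points
of $C$ comparable with $x$. Since
$f(t\delta+\mathbf e_x)=1+t(\delta(D_x)-\delta_0)\geq0$ for all $t\geq0$, we
have
\begin{equation}\label{heavy}
\delta(D_x)\geq\delta_0.
\end{equation}
We call $x$ \emph{tight} if equality holds. If $x$ lay between two points of
$C$, then $C\ne(1,1,1,1)$ and $D_x$ would be an ordinal sum of two non-empty
sets. Every such subset of a critical poset is a semichain, so \eqref{light}
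excludes this. Thus $\N\setminus C=C^+\sqcup C^-$, where $x\in C^+$ lies above
$D_x$ and $y\in C^-$ lies below $D_y$.

For $x\in C^+$ and $y\in C^-$ consider the representations
$S_x=\Cn_{C\setminus D_x}$ and $S_y=\Cn_{D_y}$ of $C$. For tight points they
are simple regular. Otherwise $S_x$ is preprojective and $S_y$ is preinjective.
For a representation $X$ of $C$ we have
\begin{equation}\label{functors}
\Phi_{S_x}(X):=X_0\Big/\sum_{p\in D_x}X_p=\Hom(X,S_x)^*,\qquad
\bigcap_{p\in D_y}X_p=\Hom(S_y,X).
\end{equation}
If $X=V|_C$, then $V_x$ and $V_y$ amount to subspaces of these two spaces.

\begin{lem}\label{split}
Let $\mathcal T$ be a union of tubes. Assume that $S_y\in\mathcal T$ for all
tight $y\in C^-$, and that for every $S\in\mathcal T$ the points $x\in C^+$
with $S_x=S$ form a chain. For a representation $V$ of $\N$ write
$V|_C=P\oplus R'\oplus R\oplus I$, where $P$ is preprojective, $I$ is
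preinjective, $R$ collects the summands in $\mathcal T$ and $R'$ the other
regular summands. Put $T=R\oplus I$. Then:
\begin{enumerate}
\item $V_y\subseteq T$ for $y\in C^-$, and $T\subseteq V_x$ for $x\in C^+$ with
$S_x\notin\mathcal T$;
\item $T$ is a direct summand of $V$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from \eqref{functors} and Theorem \ref{tubes}. The subspaces
occurring in (1) are compatible with every complement of $T$. The remaining
$V_x$, $x\in C^+$, define one flag in each of the spaces
$\Phi_S(V|_C)=\Phi_S(P)\oplus\Phi_S(R)$, where $S$ runs through the distinct
$S_x\in\mathcal T$. Choose a complement of $\Phi_S(R)$ such that every member
of the flag splits accordingly. It is the graph of a linear map
$g_S:\Phi_S(P)\to\Phi_S(R)$.

The natural morphism $R\to\bigoplus_S\Phi_S(R)\otimes S$ is the projection onto
a summand of the top of $R$, so it is surjective with regular kernel. By
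Theorem \ref{tubes}(1), the morphism $P\to\bigoplus_S\Phi_S(R)\otimes S$ given
by the $g_S$ lifts to $g:P\to R$. Then $\Phi_S(g)=g_S$. Hence the sum of $R'$
and the graph of $g$ is a complement of $T$ compatible with all $V_q$.
\end{proof}

\subsection{Posets containing $\NZ$}

\begin{prop}\label{twochains}
If $\N$ contains $\NZ$ and has a minimal representation $V$, then $\N$ is a
union of two semichains.
\end{prop}
\begin{proof}
Consider four-element antichains together with a partition $(\pi,\rho)$ into
two pairs. A \emph{step} leads to another such antichain by keeping one pair
and replacing the other by a pair lying entirely above it. Choose a longest
sequence of steps $C_0,\dots,C_m$, where $C_i=(\pi_i,\rho_i)$. Since $\N$
contains $\NZ$, we have $m\geq1$.

We apply Lemma \ref{split} to $C_m$ and the tube $\mathcal T$ containing
$\Cn_{\pi_m}$ and $\Cn_{\rho_m}$. Say $\rho_{m-1}=\rho_m$. Suppose that a tight
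$y\in C_m^-$ lies below exactly one point of each pair. By \eqref{heavy} for
$C_{m-1}$ it lies below a point of $\pi_{m-1}$, hence below both points of
$\pi_m$. This contradiction verifies the first hypothesis. The second holds
because two incomparable points with the same $S_x\in\mathcal T$ would give a
further step.

The summand $T$ contains $V_y\neq0$ for $y\in\pi_{m-1}$, so $T=V_0$. Since
$V_x\neq V_0$, it follows that $S_x\in\mathcal T$ for all $x\in C_m^+$. Thus
$C_m^+$ consists of a chain above $\pi_m$ and a chain above $\rho_m$. Dually,
$C_0^-$ consists of a chain below $\pi_0$ and a chain below $\rho_0$.

A point $z$ outside these four chains and outside all $C_i$ lies in
$C_0^+\cap C_m^-$, hence in $C_i^+\cap C_{i+1}^-$ for some $i$. Say
$\rho_i=\rho_{i+1}$. Then $z$ is neither below nor above a point of $\rho_i$.
By \eqref{heavy} it lies above all of $\pi_i$ and below all of $\pi_{i+1}$. For
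fixed $i$ these points form a semichain, being incomparable with $\rho_i$. So
the pairs $\pi_i$, together with the points placed below, between and above
them, form a semichain. The same holds for the $\rho_i$, and the two semichains
cover $\N$.
\end{proof}

\subsection{Posets not containing $\NZ$}
We call a representation $X$ \emph{direct} if the sum $\sum_{a\in A}X_a$ is
direct for every antichain $A$ having an upper bound in $\N$. This property
passes to subrepresentations and direct sums. A \emph{diamond} is a pair of
incomparable points with a common lower bound and a common upper bound. If $X$
is direct and all $X_q$ are non-zero, then $\N$ has no diamond. Over a poset
without diamonds every direct representation is prinjective, because the lower
covers of each point have disjoint down-sets and independent subspaces.

The next lemma holds for every tame poset.

\begin{lem}\label{maxrank}
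Let $W$ be indecomposable with $\theta_C(W|_C)<0$ for every critical
$C\subseteq\N$. Then for every antichain $A$ the sum $\sum_{a\in A}W_a$ is
direct or equal to $W_0$.
\end{lem}
\begin{proof}
We first show that every real $z\geq0$ with $f(z)=0$ is a non-negative
combination of the $\delta_C$. If $z\neq0$, then $z_0>0$, and $f$ is positive
semidefinite on the support of $z$. Its radical there is a rational subspace,
so it contains a positive integral vector. By Theorem \ref{types} the support
contains a critical poset $C$, and $\delta_C$ lies in this radical. Subtract
the largest possible multiple of $\delta_C$ and use induction on the support.

Write $W=\overline M$ with $M$ indecomposable prinjective, and suppose that
$M\notin\mathcal P$. Let $L\in\mathcal P$. As $W$ is a quotient of $M$ and
$\Ext^2(L,-)=0$, Lemma \ref{preproj} gives $\Ext^1(L,W)=0$. Hence
$\theta_{c(L)}(W)\geq0$. The vectors $c(L)$ are unbounded and satisfy
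$f(c(L))=1$. So their directions accumulate at some non-zero $z\geq0$ with
$f(z)=0$ and $\theta_z(W)\geq0$. This contradicts the first paragraph.
Therefore $M\in\mathcal P$. Since $M\mapsto\overline M$ is full, $W$ lies on no
cycle of representations.

Suppose that the sum is neither direct nor equal to $W_0$. Let
$F=\N\setminus\bigcup_{a\in A}a^\downarrow$. Then $\Hom(W,\Cn_F)\neq0$. Let
$E_0$ have the basis $(e_a)_{a\in A}$ and put $u=\sum e_a$. Let $E_q$ be
spanned by the $e_a$ with $a\preceq q$, together with $u$ if $q\in F$. Since
$|A|\geq2$, the line $\Cn u$ is a copy of $\Cn_F$. It is not a direct summand,
because $\Hom(E,\Cn_F)=0$. The quotient $Z=E/\Cn u$ is Schurian, as it contains
$|A|$ lines in general position in a space of dimension $|A|-1$. Hence there is
a path $\Cn_F\to E'\to Z$ through a summand $E'$ of $E$. A linear relation
among the $W_a$ gives a non-zero map $Z\to W$. So $W$ lies on a cycle, a
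contradiction.
\end{proof}

\begin{prop}\label{direct}
If $\N$ does not contain $\NZ$, then every minimal representation $V$ is
direct.
\end{prop}
\begin{proof}
Let $e$ be a maximal point and let $C\subseteq\N\setminus\{e\}$ be critical. We
claim that $V|_C$ is preprojective.

Suppose that $x,x'\in C^+$ are tight and incomparable with $D_x=D_{x'}$. Then
$C\setminus D_x$ is a semichain with $\delta(C\setminus D_x)=\delta_0$. By
\eqref{light} we get $C=(1,1,1,1)$, and $C\cup\{x,x'\}=\NZ$. This is excluded.
So Lemma \ref{split} applies with $\mathcal T$ the union of all tubes, and so
does its dual. As $V$ is indecomposable, $V|_C$ is preprojective, regular or
preinjective. In the last case \eqref{functors} would give $V_e=V_0$, since
$e\in C^+$.

Suppose that $V|_C=R_1\oplus\dots\oplus R_m$ with all $R_i$ indecomposable
regular. Let $t$ be the number of pairs $\{i,j\}$, $i\ne j$, such that $R_i$
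and $R_j$ have the same top, and let $s$ be the number of those with the same
socle. In the first situation the longer object maps onto the shorter one. In
the second the shorter one embeds into the longer one. Hence
\[
\dim\End(V|_C)\geq\sum_i\dim\End(R_i)+t+s.
\]
By \eqref{functors}, points outside $C$ which are not tight impose no condition
on an endomorphism. The tight points require it to preserve one flag in some of
the spaces $\Hom(V|_C,S)^*$ and $\Hom(S,V|_C)$, with $S$ simple regular. The
dimensions of these spaces count the $R_i$ with top $S$ and with socle $S$. A
flag in a space of dimension $r$ imposes at most $\binom r2$ linear conditions,
so there are at most $t+s$ conditions in all. Thus
$1=\dim\End(V)\geq\sum_i\dim\End(R_i)$. Then $V|_C$ is Schurian, against
minimality. This proves the claim.

Now let $A$ be an antichain strictly below $e$, and let $W$ be an
indecomposable summand of $V|_{\N\setminus\{e\}}$. By the claim, Lemma
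\ref{maxrank} applies to $W$. If $\sum_{a\in A}W_a=W_0$, then
$W_0\subseteq V_e$. In that case $W_0$ is a direct summand of $V$, which gives
$V_0=W_0=V_e$, a contradiction. So $\sum_{a\in A}W_a$ is direct for every $W$,
and hence $\sum_{a\in A}V_a$ is direct.
\end{proof}

\section{Unitarization}\label{unit}

\subsection{Unitarization of direct representations}

\begin{lem}\label{circuit}
Let $\N$ be tame, without diamonds and without $\NZ$. Let $c$ have positive
coordinates and $f(c)=0$. If $\theta_c(U)\leq0$ for all subspaces
$U\subseteq X_0$, then the representation $X$ is direct.
\end{lem}
\begin{proof}
Otherwise choose a minimal antichain $A$ whose set $B$ of upper bounds is
non-empty and which carries a non-trivial relation $\sum_{a\in A}x_a=0$ with
$x_a\in X_a$. Let $r=|A|$. Any $r-1$ of the $x_a$ form a basis of their span
$U$. Using \eqref{radical} we get
\[
\theta_c(U)\geq\sum_{a\in A}c(a^\uparrow)-c(B)-(r-1)c_0
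=c_0-\sum_{a\in A}c(a^\downarrow)-c(B).
\]
The sets $a^\downarrow$ are disjoint. If $B=b^\uparrow$ for some $b$, the right
hand side is therefore at least $c_0-(c(b^\downarrow)-c_b)-c(b^\uparrow)=c_b>0$,
a contradiction.

Hence $B$ contains incomparable points $b,b'$. For distinct $a,a'\in A$ we have
$f(\mathbf e_a+\mathbf e_{a'}-\mathbf e_b-\mathbf e_{b'})=0$, so this vector
lies in the radical of the semidefinite form $f$. This means that every other
point is comparable with as many of $a,a'$ as of $b,b'$. It follows that
$A=\{a,a'\}$. Since there are no diamonds, it also follows that $a,a'$ are
minimal and $b,b'$ are maximal. Therefore
$F:=a^\uparrow\cup a'^\uparrow=b^\downarrow\cup b'^\downarrow$ is a cardinal
summand of $\N$. As $\N$ does not contain $\NZ$, the complement of $F$ is a
chain. Now \eqref{radical} gives $c(\N\setminus F)<c_0$, and so
$\theta_c(U)\geq c(F)-c_0>0$, again a contradiction.
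\end{proof}

\begin{prop}\label{caseone}
If $\N$ is tame and does not contain $\NZ$, then every minimal representation
$V$ is unitarizable.
\end{prop}
\begin{proof}
By Proposition \ref{direct}, $V$ is direct. So $\N$ has no diamond and $V$ is
prinjective. By minimality all coordinates of $c=c(V)$ are positive. Let
$Y=U_1\oplus\dots\oplus U_m$ be an obstruction. Lemma \ref{farkas}(2) and
\eqref{euler} give $f(c)=0$, $\udim Y=k\,\udim V$ and $\Ext^1(V,Y)=0$.

The form $\theta_c$ is non-positive on all subrepresentations of $V$ and
vanishes on $U_i$. So it is non-positive on all subrepresentations of $V/U_i$.
By Lemma \ref{circuit}, $V^m/Y=\bigoplus V/U_i$ is prinjective. Hence
$\Ext^2(V^m/Y,Y)=0$, and the map $\Ext^1(V^m,Y)\to\Ext^1(Y,Y)$ is onto. Thus
$\Ext^1(Y,Y)=0$. But $Y$ is direct with coordinate vector $kc$, so that
$\dim\End(Y)=f(kc)=0$. This is absurd.
\end{proof}

\subsection{Unitarization for unions of two semichains}

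\begin{prop}\label{casetwo}
If $\N$ is a union of two semichains, then every minimal representation $V$ is
unitarizable.
\end{prop}
\begin{proof}
Write $\N=G_1\sqcup G_2$ with semichains $G_1,G_2$. Minimality and
unitarizability depend only on the subspaces $V_q$. So we may forget all
relations between $G_1$ and $G_2$.

\emph{Step 1: a bilinear form.} Let $\sigma$ be the involution of $\N$ which
exchanges the two points of every incomparable pair inside $G_1$ or $G_2$. It
acts on up-sets and on representations. A \emph{block} is a $\sigma$-orbit of
up-sets of $G_1$ or of $G_2$. It is either \emph{single}, or \emph{double} and
of the form $\{q^\uparrow,(\sigma q)^\uparrow\}$ with $q\neq\sigma q$. The
blocks of $G_i$ are totally ordered by inclusion.

As $G_i$ has width at most two, $X|_{G_i}$ is a direct sum of representations
$\Cn_F$, with multiplicities $m_F(X)$. We have $\Hom(\Cn_F,\Cn_{F'})\neq0$
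exactly if $F\subseteq F'$. For a single block $b=\{F\}$ put
$\partial_b(X)=m_F(X)$. For a double block $b$ fix one of the two points $q$
and put
\[
\partial_b(X)=m_{q^\uparrow}(X)-m_{(\sigma q)^\uparrow}(X)=\dim X_q-\dim X_{\sigma q}.
\]
Let $H_i(X,Y)\subseteq\Hom_\Cn(X_0,Y_0)$ be the space of morphisms over $G_i$,
and let $\ex(X,Y)$ be the codimension of $H_1(X,Y)+H_2(X,Y)$. The number
\[
[X,Y]:=\dim\Hom(X,Y)-\ex(X,Y)=\dim H_1(X,Y)+\dim H_2(X,Y)-\dim X_0\dim Y_0
\]
depends only on the multiplicities. Counting pairs of summands gives
\begin{equation}\label{sym}
[X,Y]+[Y,X]=\sum_b\partial_b(X)\partial_b(Y).
\end{equation}
In particular $\sum_b\partial_b(V)^2=2[V,V]\in\{0,2\}$.

\emph{Step 2: no single block occurs in $V$.} Then $V$ is prinjective, the
coordinates of $c=c(V)$ are positive by minimality, and $[V,-]=\theta_c$. Let
$Y\subseteq V^m$ be an obstruction. Lemma \ref{farkas}(2) gives $[V,V]=0$,
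$\ex(V,Y)=0$ and $\udim Y=k\,\udim V$. Hence $\partial_b(Y)=k\partial_b(V)=0$
for all double blocks, so $Y$ and $\sigma Y$ have the same multiplicities.

Under the trace pairing, the annihilator of $H_i(X,Y)$ is spanned by the linear
maps from summands $\Cn_{F'}$ of $Y$ to summands $\Cn_F$ of $X$ with
$F\not\subseteq F'$. This condition implies $F'\subseteq\sigma F$, and is
equivalent to it if $F\neq\sigma F$. Thus $\ex(X,Y)\leq\dim\Hom(Y,\sigma X)$,
with equality for $X=V$. We get $\Hom(Y,\sigma V)=0$. Since
$\sigma Y\subseteq(\sigma V)^m$, also $\Hom(Y,\sigma Y)=0$, and so
$\ex(Y,Y)=0$. Now
\[
0<\dim\End(Y)=[Y,Y]=[Y,\sigma Y]\leq\dim\Hom(Y,\sigma Y)=0,
\]
a contradiction. So $V$ is unitarizable in this case.

\emph{Step 3: a normal form.} From now on some single block occurs in $V$. Then
$|\partial_b(V)|=1$ for exactly two blocks, and $\partial_b(V)=0$ for all
others. Let $n=\dim V_0$, and call $1,\dots,n$ \emph{cells}. For $i=1,2$ divide
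the cells into consecutive \emph{$i$-intervals}, one for each block of $G_i$
occurring in $V$, of length the total multiplicity of the block. Arrange the
blocks in increasing order for $i=1$ and in decreasing order for $i=2$. Let
$s_i$ be the involution reversing each $i$-interval. Exactly two intervals have
odd length, and the interval of a single block has length one. Joining each
cell $j$ to $s_1j$ and $s_2j$, we thus obtain one path $\Pi$, whose ends are
the middles of the odd intervals, and possibly some cycles.

We define a representation $X$ on $\Cn^n$ with the same multiplicities as $V$.
For cells $j<s_ij$ in the interval of a block $\{F,\sigma F\}$, the lines
spanned by
\begin{equation}\label{lines}
\alpha e_j+\beta e_{s_ij}\qquad\text{and}\qquad\alpha e_j-\beta e_{s_ij}
\end{equation}
are summands $\Cn_F$ and $\Cn_{\sigma F}$ of $X|_{G_i}$. Here
$\alpha,\beta>0$ are arbitrary and may depend on $i$ and $j$. If $j=s_ij$, then
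$\Cn e_j$ is the remaining summand of its block. The cells of $\Pi$ span a
direct summand $X'$ of $X$. We claim that $X'=X\cong V$.

Let $\varphi=(\varphi_{jl})\in\End(X)$ and suppose that $\varphi_{jl}\neq0$
with $j<l$. By the order of the blocks, $j$ and $l$ lie in the same
$1$-interval. The corresponding diagonal block of $\varphi$ commutes with the
involution that is $1$ on the summands $\Cn_F$ and $-1$ on the summands
$\Cn_{\sigma F}$. This involution is a monomial matrix with permutation $s_1$.
Hence $\varphi_{s_1j,s_1l}\neq0$, and $s_1j>s_1l$. In the same way these two
cells lie in one $2$-interval, and we may continue with $s_2,s_1,\dots$
indefinitely. If $j>l$ we start with $s_2$. If $j$ or $l$ lies in $\Pi$, it
runs back and forth along $\Pi$. The process then places two distinct cells in
the interval of a single block, which is impossible. So the rows and columns of
$\varphi$ indexed by $\Pi$ vanish off the diagonal, and by \eqref{lines} the
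diagonal is constant on $\Pi$.

Therefore $\Hom(X',X)$ and $\Hom(X,X')$ are one-dimensional. Since
$\partial_b(X')=\partial_b(X)$ for all $b$, \eqref{sym} gives
$\ex(X',X)=\ex(X,X')=0$. For $g\in\mathrm{GL}_n(\Cn)$ let $X^g$ arise from $X$
by applying $g$ to the subspaces indexed by $G_2$. By the transversality just
shown, $\Hom(X',X^g)$ and $\Hom(X^g,X')$ vary continuously near $g=1$. So $X'$
is a direct summand of $X^g$ for $g$ near $1$. On the other hand, the $g$ with
$X^g\cong V$ form a double coset of the automorphism groups of $X|_{G_1}$ and
$X|_{G_2}$. It has codimension $\ex(V,V)=0$, so it is dense. Hence $X'$ is a
direct summand of $V$, which proves the claim. In particular, $\Pi$ contains
all cells.

\emph{Step 4: a count.} Call a pair of cells $\{j,j+1\}$ a \emph{link}. It is
an \emph{$i$-cut} if its cells lie in different $i$-intervals. Otherwise $s_i$
maps it to a link, and we join the two; if it is mapped to itself we call it an
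\emph{$i$-centre}. Each component of the resulting graph is a cycle, or a path
carrying exactly two marks, where a mark is an $i$-cut or an $i$-centre.

Every component carries a cut. For otherwise the union of its links would be
invariant under $s_1$ and $s_2$, and so would contain all cells; but a link
containing the cell of a single block is a cut. If there are $r$ intervals in
all, then there are $r-2$ cuts. There are also $r-2$ centres, one for each even
interval. Consequently \emph{every component carries exactly one cut}.

\emph{Step 5: the weight.} For a block $b$ let $b^-$ and $b^+$ be the
intersection and the union of its members. To a cut separating the intervals of
blocks $b<b'$ assign the positive number
\begin{equation}\label{jump}
|b'^-\setminus b^+|+(\text{number of double blocks among }b,b').
\end{equation}
By Step 4 this extends to a function on the links which is constant on
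components. Choose real numbers $t_1<\dots<t_n$ such that $t_{j+1}-t_j$ is its
value on $\{j,j+1\}$. In each interval the $t_j$ are then symmetric about a
midpoint.

If the block $\{q^\uparrow,(\sigma q)^\uparrow\}$ is double and has the
interval $[j_0,j_1]$, put
\[
\chi_q=\chi_{\sigma q}=h:=1+(t_{j_1}-t_{j_0})/2.
\]
Put $\chi_q=1$ for all other points. For $j<s_ij$ in this interval let
$d=(t_{s_ij}-t_j)/2$, so that $0<d<h$. In \eqref{lines} choose
\[
2h\alpha^2=h+(-1)^id,\qquad 2h\beta^2=h-(-1)^id.
\]
Let $P_q$ be the projection onto $X_q$ for the standard Hermitian form, and let
$A_i=\sum_{q\in G_i}\chi_qP_q$. The projections onto the two lines
\eqref{lines} add up to $\diag(2\alpha^2,2\beta^2)$. So $A_1$ is diagonal. On
the cell of a single block $\{F\}$ its entry is $\chi(F)$. On the interval of a
double block $b$ its entries rise from $\chi(b^-)+1$ to $\chi(b^+)-1$, with the
increments $t_{j+1}-t_j$. Across a cut the increment is \eqref{jump}, because
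all points of $b'^-\setminus b^+$ have weight one. Hence $A_1-\diag(t_j)$ is
scalar. In the same way $A_2+\diag(t_j)$ is scalar. Thus
$\sum_q\chi_qP_q=A_1+A_2$ is scalar, and $V\cong X$ is unitarizable.
\end{proof}

\subsection{Classification of posets by their unitarization behaviour}

\begin{thm}\label{main}
Every Schurian representation of a finite poset $\N$ is unitarizable if and
only if $\N$ is not wild.
\end{thm}
\begin{proof}
Let $\N$ be tame and $V$ Schurian. The case $\dim V_0=1$ is trivial. Otherwise,
by Lemma \ref{farkas}(1), we may pass to a subposet and assume that $V$ is
minimal. If $\N$ does not contain $\NZ$, apply Proposition \ref{caseone}. If it
does, apply Propositions \ref{twochains} and \ref{casetwo}.

The converse is due to Weist and Yusenko \cite[Section 3.3]{wy}. We give a
uniform example, whose notation is needed again below. Let $H\subseteq\N$ be
hypercritical. We can write $H=C\cup\{x\}$, where $C$ is critical, $x$ is
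minimal in $H$, and $K=\{p\in C\mid p\succ x\}$ is empty or a chain forming a
cardinal summand of $C$. Take pairwise non-isomorphic $E^1,\dots,E^4$ as in
Theorem \ref{tubes}(3), and non-zero vectors $v_i\in E^i_0$ lying in $E^i_p$
for all $p\in K$. Extend $Z=E^1\oplus\dots\oplus E^4$ to $H$ by
\[
Z_x=\langle v_1+v_2,\ v_2+v_3+v_4\rangle.
\]
An endomorphism of $Z$ is a scalar on each $E^i$, and preserving $Z_x$ forces
the four scalars to agree. So $Z$ is Schurian. The subrepresentation
$E^1\oplus E^2$ has dimension vector $\frac12\udim Z$. Hence $Z$ is stable for
no weight.

Adjoining a least and a greatest element turns $H$ into a lattice
$\widehat H$. The map
\begin{equation}\label{retract}
r:\N\to\widehat H,\qquad r(q)=\sup\{p\in H\mid p\preceq q\},
\end{equation}
preserves the order and is the identity on $H$. Assign $0$ and $Z_0$ to the two
new elements and put $Z_q=Z_{r(q)}$. This extends $Z$ to $\N$ and preserves
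both properties.
\end{proof}

\section{$*$-Wildness of the algebras $\mathcal A_{\N,\chi}$}\label{wild}
Let $F_2$ be the free group of rank two. Following Kruglyak and Samoilenko, a
$*$-algebra $\mathcal A$ is \emph{$*$-wild} if for some finite $n$ there is a
$*$-homomorphism $\psi:\mathcal A\to M_n(C^*(F_2))$ such that the induced
functor from $*$-representations of $C^*(F_2)$ to those of $\mathcal A$ is
full, see \cite[Section 3.1]{os}. This is the case if $\psi$ has dense image.

\begin{prop}\label{deform}
Let $X$ be a $\chi$-stable prinjective representation of a poset $\N$. Put
$n=\dim X_0$ and $d=1-f(c(X))$. If a unital $C^*$-algebra $\mathfrak A$ is
generated by $d$ self-adjoint elements, then there is a $*$-homomorphism
$\mathcal A_{\N,\chi}\to M_n(\mathfrak A)$ with dense image.
\end{prop}
\begin{proof}
Let $y=(y_1,\dots,y_{2d})$ be non-commuting self-adjoint variables, and put
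$z_j=y_j+iy_{d+j}$. A \emph{series} is a sum $\sum_wa_ww$ over words in $y$,
with scalar or matrix coefficients, such that $\sum\|a_w\|r^{|w|}<\infty$ for
some $r>0$. For fixed $r$ this is a Banach algebra norm. So inverses, Riesz
projections and the solutions given by the implicit and inverse function
theorems are again series, after decreasing $r$. A series can be evaluated at
all sufficiently small tuples of self-adjoint elements of a $C^*$-algebra. We
write $\tr$ for the trace applied to the coefficients.

\emph{Step 1: reduction to one equation.} By Theorem \ref{king} we may assume
that $X_0=\Cn^n$ and that the orthogonal projections $P_q$ onto the $X_q$
satisfy $\sum\chi_qP_q=\chi_0$. They generate $M_n(\Cn)$. Put
$P_q^\perp=1-P_q$, and choose subspaces $L_p$ with
$X_q=\bigoplus_{p\preceq q}L_p$.

An element $\phi\in\bigoplus_p\Hom_\Cn(L_p,X_p^\perp)$ defines maps
$\phi_q:X_q\to\Cn^n$ and matrices $\xi_q=P_q^\perp\phi_qP_q$. The map
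$\phi\mapsto(\xi_q)$ is injective, and its domain has dimension $n^2-f(c(X))$.
The matrix $\sum\chi_q\xi_q$ is traceless, so its vanishing imposes at most
$n^2-1$ conditions. Hence there are $\phi^1,\dots,\phi^d$ with
\begin{equation}\label{harmonic}
\sum_q\chi_q\xi^j_q=0,\qquad\sum_q\chi_q\tr(\xi_q^j\xi_q^{k*})=\delta_{jk}.
\end{equation}
Let $\iota_q:X_q\to\Cn^n$ be the inclusion. For a small self-adjoint
$n\times n$ matrix $h$ of series with $\tr h=0$ put
\[
T_q=e^h\Big(\iota_q+\sum_j\phi^j_qz_j\Big),\qquad
Q_q=T_q(T_q^*T_q)^{-1}T_q^*.
\]
The $Q_q$ are projections and satisfy $Q_pQ_q=Q_p$ for $p\prec q$. By
\eqref{harmonic}, the part of $\sum\chi_qQ_q$ which is linear in $(y,h)$ equals
$\Delta(h)=\sum\chi_q(P_q^\perp hP_q+P_qhP_q^\perp)$. The operator $\Delta$ is
positive definite on the traceless Hermitian matrices, because the $P_q$ have
trivial commutant. By the implicit function theorem there is a series $h(y)$,
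without constant and linear terms, such that
\[
\sum_q\chi_qQ_q(y)=(\chi_0+m(y))\cdot1_n
\]
for a scalar series $m=m^*$. It remains to solve $m(y)=0$.

The linear part of $Q_q(y)$ is $\eta_q+\eta_q^*$, where
$\eta_q=\sum_j\xi_q^jz_j$. Since $Q_q^2=Q_q$, the diagonal blocks of its
quadratic part with respect to $P_q$ are $-\eta_q^*\eta_q$ and
$\eta_q\eta_q^*$. Taking traces we obtain
\begin{equation}\label{quadratic}
m(y)=\frac1n\sum_j[z_j,z_j^*]+\dots=-\frac{2i}n\sum_j[y_j,y_{d+j}]+\dots,
\end{equation}
where the dots denote terms of degree at least three.

\emph{Step 2: solving the equation.} If small Hermitian matrices are
substituted for $y$, the projections $Q_q(y)$ have constant rank. So $m(y)$ has
trace zero. The traces of cyclically inequivalent words are linearly
independent as functions on matrices of all sizes. Hence the coefficients of
$m$ sum to zero on each cyclic class of words. Two cyclically equivalent words
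of length $l$ differ by a sum of fewer than $l$ terms $[y_k,w]$. Therefore
$m=i\sum_k[y_k,\alpha_k]$ with convergent series $\alpha_k$, which we may take
self-adjoint. By \eqref{quadratic} we may take the linear part of
$\alpha=(\alpha_k)$ to be $Jy$, where $J$ is real, skew-symmetric and
invertible.

For $0\leq t\leq1$ put $\alpha^t(y)=t^{-1}\alpha(ty)$ and
$m^t=i\sum_k[y_k,\alpha_k^t]$. Then $m^1=m$, and $m^0$ is the quadratic part
\eqref{quadratic}. For a word $w$ put
$\partial_kw\,\#\,v=\sum_{w=w'y_kw''}w''vw'$, and extend this linearly to
series. Telescoping gives $[w,v]=\sum_k[y_k,\partial_kw\,\#\,v]$. Hence the
derivative of $m^t$ in the direction $v=(v_k)$ is
\[
Dm^t(y)v=i\sum_k[y_k,\Omega^t_k(y)v],\qquad
\Omega_k^t(y)v=D\alpha_k^t(y)v-\sum_l\partial_k\alpha_l^t\,\#\,v_l.
\]
For small $y\in\mathfrak A_{\mathrm{sa}}^{2d}$, the map $\Omega^t(y)$ is a
bounded operator on the real Banach space $\mathfrak A_{\mathrm{sa}}^{2d}$. It
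depends analytically on $(t,y)$ and is invertible, since $\Omega^t(0)=2J$.
Consider the differential equation
\[
\dot y=-\Omega^t(y)^{-1}\,\frac{\partial\alpha^t}{\partial t}(y).
\]
Its right hand side is $O(\|y\|^2)$ uniformly in $t$. So for small $y(0)$ the
solution exists on $[0,1]$ and stays small. By construction $m^t(y(t))$ is
constant.

Let $y_1(0),\dots,y_d(0)$ be small non-zero real multiples of the given
generators, and let the other coordinates of $y(0)$ be zero. Then
$m(y(1))=m^0(y(0))=0$. The equation can be solved, in both time directions,
inside every unital $C^*$-subalgebra. By uniqueness, $y(0)$ lies in the
subalgebra generated by $y(1)$. So $y(1)$ generates $\mathfrak A$. From now on
we evaluate at $y=y(1)$. Then $p_q\mapsto Q_q(y)$ defines a $*$-homomorphism
$\mathcal A_{\N,\chi}\to M_n(\mathfrak A)$. Let $\mathfrak B$ be the closure of
its image.

\emph{Step 3: the image is dense.} Every scalar matrix is the constant term of
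a polynomial in the series $Q_q$. Take such a polynomial with constant term
$\diag(1,\dots,n)$. Its Riesz projections $e_k$ lie in $\mathfrak B$, and their
constant terms are the matrix units $E_{kk}$. After conjugation by
$\sum_ke_kE_{kk}$, the algebra contains all $E_{kk}$. So it contains elements
$g_{kl}E_{kl}$, where the $g_{kl}$ are scalar series with constant term $1$.
After a further conjugation by $\diag(1,g_{21},\dots,g_{n1})$ it contains all
$E_{k1}$, and then, by a Neumann series, all $E_{1k}$. Thus there is a series
$u$ with constant term $1_n$ such that $u^{-1}\mathfrak Bu=M_n(\mathfrak A')$
for a closed unital subalgebra $\mathfrak A'\subseteq\mathfrak A$.

The algebra $\mathfrak A'$ contains the values of the series
\[
\zeta_j=\sum_q\chi_q\tr(\xi_q^{j*}u^{-1}Q_qu),\qquad
\zeta'_j=\sum_q\chi_q\tr(\xi_q^ju^{-1}Q_qu),
\]
which have no constant term. The linear part of $u^{-1}Q_qu$ is
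$\eta_q+\eta_q^*+[P_q,u_1]$, where $u_1$ is the linear part of $u$. We have
$\tr(\xi^j_q[P_q,u_1])=\tr(\xi_q^ju_1)$ and
$\tr(\xi^{j*}_q[P_q,u_1])=-\tr(\xi_q^{j*}u_1)$. So by \eqref{harmonic} the
linear parts of $\zeta_j$ and $\zeta_j'$ are $z_j$ and $z_j^*$. By the inverse
function theorem the $y_k$ are convergent series in the $\zeta_j,\zeta_j'$.
Hence they lie in $\mathfrak A'$, provided that $y(0)$ was chosen small enough.
It follows that $\mathfrak A'=\mathfrak A$ and $\mathfrak B=M_n(\mathfrak A)$.
\end{proof}

\begin{thm}\label{starwild}
\begin{enumerate}
\item A finite poset $\N$ is wild if and only if $\mathcal A_{\N,\chi}$ is
$*$-wild for some weight $\chi$.
\item Let $\N$ be a cardinal sum of chains and let $\chi$ be any weight. Then
$\mathcal A_{\N,\chi}$ is $*$-wild if and only if there is a $\chi$-stable
representation $X$ with $f(c(X))<0$.
\end{enumerate}
\end{thm}
\begin{proof}
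The algebra $M_4(C^*(F_2))$ has two self-adjoint generators: $\diag(1,2,3,4)$,
and a self-adjoint matrix with first row $(1,1,1,1)$ and with the generators of
$F_2$ in the places $(2,3)$ and $(2,4)$. By Proposition \ref{deform},
$\mathcal A_{\N,\chi}$ is therefore $*$-wild as soon as there is a
$\chi$-stable prinjective $X$ with $f(c(X))<0$. All representations of a
cardinal sum of chains are prinjective, so this proves one half of (2).

Let $\N$ be wild. In the notation of the proof of Theorem \ref{main}, extend
$X=E^1\oplus E^2$ to $H$ by $X_x=\Cn(v_1+v_2)$. By Lemma \ref{circuit},
applied to $C$, it is prinjective. Its coordinate vector is $2\delta+w$, where
$w=\mathbf e_x$ if $K=\emptyset$ and $w=\mathbf e_x-\mathbf e_{\min K}$
otherwise. Thus
\[
f(c(X))=1+2(\delta(K)-\delta_0)<0.
\]
The form $\theta_C$ is negative on all non-zero proper subspaces of $X_0$ other
than $E^1_0$ and $E^2_0$, and these two meet $X_x$ trivially. So $X$ is stable
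for the weight $\chi_p=\delta_p$ $(p\in C)$, $\chi_x=\varepsilon$,
$\chi_0=\delta_0+\varepsilon/\dim X_0$, if $\varepsilon>0$ is small. Hence
$\mathcal A_{H,\chi}$ is $*$-wild.

To pass to $\N$ we use the map \eqref{retract}. Distribute each $\chi_p$,
$p\in H$, evenly over $r^{-1}(p)$, give all other points the weight $1$, and
increase $\chi_0$ by the number of points mapped to the greatest element of
$\widehat H$. Call this weight $\chi'$. Then $p_q\mapsto p_{r(q)}$, where the
two new elements of $\widehat H$ stand for $0$ and $1$, is a surjection
$\mathcal A_{\N,\chi'}\to\mathcal A_{H,\chi}$. So $\mathcal A_{\N,\chi'}$ is
$*$-wild.

Conversely, let $\mathcal A_{\N,\chi}$ be $*$-wild. The classes of irreducible
two-dimensional unitary representations of $F_2$ form a manifold of real
dimension five. It maps continuously and injectively to the semialgebraic set
of classes of irreducible $2n$-dimensional $*$-representations of
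$\mathcal A_{\N,\chi}$. So this set has dimension at least five. By Theorem
\ref{king} it parametrizes the $\chi$-stable representations on $\Cn^{2n}$. If
$\N$ is tame, these lie in finitely many families with at most one complex
parameter, and the dimension is at most two. This proves (1). For a cardinal
sum of chains, the stable representations with coordinate vector $c$, if there
are any, depend on $1-f(c)$ complex parameters. This proves (2).
\end{proof}

For a cardinal sum of chains, $\mathcal A_{\N,\chi}$ is isomorphic to the
algebra $\mathcal B_{\Gamma,\omega}$ of the corresponding star-shaped graph
$\Gamma$, which describes self-adjoint operators with prescribed finite spectra
and scalar sum \cite[Section 1.2]{wy}. For each of the five minimal wild graphs,
\cite[Section 4]{wy} exhibits a character which admits stable representations
with $f=-1$. We obtain the following.

\begin{cor}
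If a star-shaped graph $\Gamma$ properly contains an extended Dynkin graph,
then $\mathcal B_{\Gamma,\omega}$ is $*$-wild for some character $\omega$. In
particular, this holds for each of the five characters proposed in
\cite[Section 4]{wy}.
\end{cor}

\end{document}
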